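# A short proof of the instability of naked singularities of a spherical scalar field

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Can gravitational collapse from generic initial data produce a singularity that distant observers can see? Penrose's cosmic censorship conjecture says that it cannot. For a spherically symmetric self-gravitating scalar field, Christodoulou [4, Theorem 4.1] proved that the exceptional initial data have codimension at least two among data of bounded variation. Our purpose is to derive this theorem from one elementary estimate.

The unknowns are an area radius $r$, a wave function $\phi$ and a metric $-4\Omega^2\,du\,dv$ on a 2-dimensional manifold $\mathcal Q$, whose boundary $\Gamma$ is the center of symmetry. Both coordinates increase toward the future, and $u$ is constant on outgoing null curves. With subscripts $u,v$ denoting derivatives, the field equations are

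$$(rr_v)_u=(rr_u)_v=-\Omega^2,\tag{1.1a}$$

$$(\Omega^{-2}r_u)_u=-\Omega^{-2}r\phi_u^2,\tag{1.1b}$$

$$(\Omega^{-2}r_v)_v=-\Omega^{-2}r\phi_v^2,\tag{1.1c}$$

$$(r\phi_v)_u=-r_v\phi_u,\qquad (r\phi_u)_v=-r_u\phi_v.\tag{1.1d}$$

The mass ratio $\mu=2m/r$ is given by

$$1-\mu=-\Omega^{-2}r_ur_v.\tag{1.2}$$

In [1] Christodoulou showed that a thin annulus with sufficiently large mass content evolves into a trapped region. In [2] he developed the theory of solutions of bounded variation, and in [3] he found examples with naked singularities. In [4] he proved their instability: the infinite blue-shift along the past light cone of the singularity amplifies a perturbation placed just outside that cone until the criterion of [1] is met.

In [5] Liu and Li gave a second proof, which is the simplest known to us. It consists of a bootstrap argument for five quantities, followed by a verification of the criterion of [1] in each of two cases. Related estimates treat nonspherical perturbations in [6] and interior perturbations in [7]. The strategy of [4] has also been carried over to charged fields [8] and to $2+1$ dimensions [9].

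The proof below needs no bootstrap, no division into cases, and neither the criterion of [1] nor any other quoted theorem on trapped surface formation. We suppose that a null rectangle contains no trapped sphere, that is, $r_v\ge0$ on it. Then (1.1c) bounds $\phi_v$ in $L^2$ for free. The same sign condition lets us estimate $r_v$ by integrating (1.1a) *from the future edge* of the rectangle, so that no pointwise bound on $\phi_v$ is required. This removes the circularity that a bootstrap would have to resolve, and each quantity is estimated once, from those before it (Lemma 3). The argument gives infinite codimension at no extra cost.

Much is borrowed. The instability mechanism, the functions $\gamma$ and $I$, the idea of drawing estimates from the absence of a horizon, and the plan of Section 4 come from [4]. The gauge, the use of $\Omega$ on the past light cone as the small parameter, and the comparison of the data with $I(u)$ rather than with its limit come from [5]. The bounds (2.2) and the direct use of (1.1c) to detect trapping can be found in [6]. What we believe to be new is the proof of Lemma 3.

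We now fix the setting, which is that of [4]. Data are posed on a future light cone $C_0^+$ with vertex on $\Gamma$, on which we take $r_v=1$. They consist of the function $\vartheta=r\,\partial\phi/\partial r$ of $r\in(0,\infty)$. It is required to be right-continuous, of bounded variation, and integrable with respect to $dr/r$. We call this space $BV\cap L^1$.

From [2] we take the following general facts, together with the description of the future boundary in Section 2. They are recalled in [4, §§1–2] and [10, §2].

* Each $\vartheta$ has a unique maximal development $\mathcal Q$. The part inside the incoming null curve that leaves $C_0^+$ at $r=b$ depends only on $\vartheta|_{(0,b)}$.
* In $\mathcal Q$ we have $r_u<0$ and $\mu\ge0$. Away from $\Gamma$, the function $r$ is $C^1$, the functions $\Omega>0$ and $\phi$ are continuous, and (1.1) holds in integrated form along null segments.
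* In the causal past of a regular point of $\Gamma$, the function $r_v$ has a positive lower bound. This is part of the definition of a solution of bounded variation.
* Let $a$ be the supremum of the radii on $C_0^+$ whose incoming null curves end at regular points of $\Gamma$. A singularity forms when $a<\infty$. The incoming null curve $C_0^-$ from $r=a$ then lies in $\mathcal Q$ and has $r_v>0$. Along it $r$ decreases to $0$ at the singular end point $O$ of $\Gamma$.

Assume $a<\infty$ and rescale so that $a=1$. We choose the coordinates so that $C_0^+$ is $u=-1$, $C_0^-$ is $v=0$, and

$$r(-1,v)=1+v,\qquad r(u,0)=|u|\quad(-1\le u<0).$$

A subscript $0$ on a function of $(u,v)$ denotes its restriction to $v=0$.

Set $k=\Omega^2/|r_u|$ and $z=r\phi_u$. Then $k_0=\Omega_0^2$, and (1.1a), (1.1b) become

$$\partial_v\log(r|r_u|)=\frac kr,\tag{1.3a}$$

$$\partial_u\log k=-\frac{z^2}{r|r_u|}.\tag{1.3b}$$

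On $C_0^+$ we have $k=1/(1-\mu)\geq1$, and (1.1c), (1.3a) give

$$r\,\partial_r\log k=1+\vartheta^2-k.\tag{1.4}$$

Let $K=1+\sup\vartheta^2$. By (1.4), $\partial_r(r^K/k)\ge r^{K-1}$, and integration from the vertex gives $k\le K$ on $C_0^+$. Since $k$ is nonincreasing in $u$, throughout $\mathcal Q$ we have

$$r_v=(1-\mu)k\le k\le K.\tag{1.5}$$

## 2. The first instability theorem

Define

$$\gamma(u)=\int_{-1}^u\frac{\mu_0}{1-\mu_0}\,\frac{du'}{|u'|},\qquad I(u)=\int_{-1}^u(r_v\phi_u)_0\,du'.\tag{2.1}$$

In view of the identity $(r_v)_0=e^{-\gamma}$ proved below, these are the functions $\gamma$ and $I$ of [4], written there in the variable $t=-\log|u|$.

On $C_0^-$ equation (1.3b) reads $(\log\Omega_0^2)'=-z_0^2/|u|$. Hence $\Omega_0$ is nonincreasing, and

$$\int_{-1}^u z_0^2\,\frac{du'}{|u'|}\le\log\frac K{\Omega_0^2(u)},\qquad \int_{-1}^u\Omega_0^2z_0^2\,\frac{du'}{|u'|}\le K.\tag{2.2}$$

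**Lemma 1.** *We have $(r_v)_0=e^{-\gamma}$ and*

$$\tfrac12\Omega_0^2(u/2)\le e^{-\gamma(u)}\le\Omega_0^2(u).\tag{2.3}$$

*Thus $\gamma$ is unbounded if and only if $\Omega_0\to0$ as $u\to0$. If $\gamma$ is bounded, then $\mu_0\to0$.*

*Proof.* By (1.1a) and (1.2),

$$\big(|u|(r_v)_0\big)'=-\Omega_0^2=-\frac{(r_v)_0}{1-\mu_0}.$$

As $(r_v)_0(-1)=1$, this gives $(r_v)_0=e^{-\gamma}\le1$. Integrating the first equality over $(u,0)$ shows that $e^{-\gamma(u)}$ is the mean of the nonincreasing function $\Omega_0^2$ over $(u,0)$, which implies (2.3). If $\gamma$ is bounded, then $e^{-\gamma}$ and $\Omega_0^2$ have the same positive limit, so their ratio $1-\mu_0$ tends to $1$. ∎

The last assertion is what connects the hypothesis of [4], that $\gamma$ is unbounded, with the extension criterion of [2].

We next recall the shape of the region $v\ge0$ of $\mathcal Q$ (see [2] and [4, §2]). The *apparent horizon* $\mathcal A$ is the set where $r_v=0$. If $\mathcal A$ is empty, the region is $[-1,0)\times[0,\infty)$ and $r_v>0$ on it. Otherwise there are nonincreasing functions $v_0\le v^*$ from $[-1,0)$ to $(0,\infty]$, finite near $u=0$, such that the region is $\{0\le v<v^*(u)\}$ and

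$$r_v>0\ \text{ for } v<v_0(u),\qquad r_v\le0\ \text{ for } v\ge v_0(u).$$

Let $\underline v_0\le\underline v^*$ be their limits as $u\to0$. The *singular boundary* $\mathcal B$ consists of the graph of $v^*$, which is strictly spacelike, and the central component $\mathcal B_0=\{0\}\times[0,\underline v^*]$.

We say that $O$ is *covered* if $\mathcal A$ is nonempty and $\underline v_0=\underline v^*=0$. In that case $\mathcal B_0$ reduces to $O$, and both the apparent horizon and the spacelike singular boundary start at $O$. This is the conclusion of the instability theorems of [4].

**Lemma 2.** *If $O$ is not covered, then for some $\varepsilon>0$ the strip $[-1,0)\times[0,\varepsilon]$ lies in $\mathcal Q$ and $r_v>0$ on it.*

*Proof.* This is clear if $\mathcal A$ is empty or $\underline v_0>0$. It remains to exclude $\underline v_0=0<\underline v^*$. In that event fix $0<v_1<v_2<\underline v^*$. The function

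$$r^2(u,v_1)-r^2(u,v_2)=-2\int_{v_1}^{v_2}rr_v\,dv$$

is strictly increasing by (1.1a), and is nonnegative once $v_0(u)<v_1$. So $r(u,v_1)$ stays away from $0$ as $u\to0$. But by (1.5), $r(u,v_1)\le r(u,v_0(u))\le|u|+Kv_0(u)\to0$, a contradiction. ∎

The goal of this section is the following statement, which is Theorem 2.1 of [4].

**Theorem 2.1.** *If $\gamma$ is unbounded and $I(u)$ does not converge to $\vartheta(1)$ as $u\to0$, then $O$ is covered.*

Both this theorem and the next follow at once from the estimate below. For a function $f$ on $C_0^+$ write

$$\|f\|_\delta=\Big(\frac1\delta\int_1^{1+\delta}f^2\,dr\Big)^{1/2}.$$

The notation $A\lesssim B$ means $A\le CB$ with $C$ depending only on $K$.

**Lemma 3.** *Let $u_1\in(-1,0)$, $\Omega_1=\Omega_0(u_1)$ and $\delta=|u_1|\Omega_1$. If the rectangle $[-1,u_1]\times[0,\delta]$ lies in $\mathcal Q$ and $r_v\ge0$ on it, then*

$$\|\vartheta-I(u_1)\|_\delta\lesssim\Omega_1^{1/2}.\tag{2.4}$$

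*Proof.* We work in the rectangle and put $x=x(u)=\delta/|u|$. This function is increasing, and

$$\delta\le x\le\Omega_1\le\Omega_0\lesssim1,\qquad\int_{-1}^ux^{1/2}\frac{du'}{|u'|}\le2x^{1/2},\qquad\int_u^{u_1}x^{1/2}\,du'\le2|u|x^{1/2}.\tag{2.5}$$

We compare each quantity in turn with its value on $C_0^-$.

*(i) The radius.* Since $0\le r_v\le k\le K$, we have $|u|\le r\le|u|+K\delta$. Together with (1.3a) this gives

$$0\le\log\frac r{|u|}\le Kx,\qquad0\le\log\frac{r|r_u|}{|u|}\le Kx.$$

As $x$ is bounded, the functions $r/|u|$ and $|r_u|$ and their reciprocals differ from $1$ by at most $Cx$. In particular $\Omega^2=k|r_u|\lesssim1$.

*(ii) The incoming derivative of $\phi$.* Integrate (1.1c) in $v$ and use $r_v(u,\delta)\ge0$:

$$\int_0^\delta\Omega^{-2}r\phi_v^2\,dv\le(\Omega^{-2}r_v)_0=1-\mu_0\le1.\tag{2.6}$$

By (i), $\int_0^\delta\phi_v^2\,dv\lesssim1/|u|$. Since $z_v=-r_u\phi_v$, the Cauchy–Schwarz inequality yields

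$$|z-z_0|\lesssim x^{1/2}.\tag{2.7}$$

*(iii) The function $\Omega$.* By (i) and (2.7),

$$\left|\frac{z^2}{r|r_u|}-\frac{z_0^2}{|u|}\right|\lesssim\frac{x^{1/2}(1+z_0^2)}{|u|}.$$

At $u=-1$ we have $|\log(k/k_0)|\le K\delta$ by (1.4). Now integrate (1.3b) at $v$ and at $0$, and subtract. Since $\Omega^2/\Omega_0^2=|r_u|\,k/k_0$, we obtain from (2.2) and (2.5)

$$\left|\log\frac{\Omega^2}{\Omega_0^2}\right|\lesssim x^{1/2}\Big(1+\log\frac K{\Omega_0^2}\Big)\lesssim\Big(\frac x{\Omega_0}\Big)^{1/2}\le1.$$

Consequently

$$\Omega\lesssim\Omega_0,\qquad|\Omega^2-\Omega_0^2|\lesssim\Omega_0^{3/2}x^{1/2}\lesssim\Omega_0x^{1/2}.\tag{2.8}$$

*(iv) The outgoing derivative of $r$.* Integrate (1.1a) from the future edge:

$$(rr_v)(u,v)=(rr_v)(u_1,v)+\int_u^{u_1}\Omega^2(u',v)\,du'.$$

By the hypothesis, (1.5), (i) and (2.8), the first term on the right satisfies, for every $v\in[0,\delta]$,

$$0\le(rr_v)(u_1,v)\le(rk)(u_1,v)\lesssim|u_1|\Omega_1^2=\delta\,\Omega_1\le|u|\,x(u)\,\Omega_0(u).$$

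Subtract the same identity at $v=0$. By (2.8), (2.5) and the monotonicity of $\Omega_0$,

$$|rr_v-(rr_v)_0|\lesssim|u|\,\Omega_0\,x^{1/2}.\tag{2.9}$$

*(v) The outgoing derivative of $\phi$.* Write

$$r_v\phi_u-(r_v\phi_u)_0=\frac{r_v}r(z-z_0)+\frac{rr_v-(rr_v)_0}{r^2}\,z_0+(rr_v)_0\Big(\frac1{r^2}-\frac1{u^2}\Big)z_0.$$

Apply (1.5) and (2.7) to the first term, and (2.9) to the second. For the third use (i) and $(rr_v)_0\le|u|\Omega_0^2$. The result is

$$|r_v\phi_u-(r_v\phi_u)_0|\lesssim\frac{x^{1/2}(1+\Omega_0|z_0|)}{|u|}\lesssim\frac{x^{1/2}(1+\Omega_0^2z_0^2)}{|u|}.$$

By (2.2) and (2.5), the integral of the right side over $[-1,u_1]$ is $\lesssim x(u_1)^{1/2}=\Omega_1^{1/2}$. Integrating $(r\phi_v)_u=-r_v\phi_u$ therefore gives

$$\big|(r\phi_v)(u_1,v)-\big(\vartheta(1+v)-I(u_1)\big)\big|\lesssim\Omega_1^{1/2}.\tag{2.10}$$

On the other hand, (2.6) and (2.8) at $u=u_1$ give

$$\frac1\delta\int_0^\delta(r\phi_v)^2(u_1,v)\,dv\lesssim\frac{|u_1|\Omega_1^2}\delta=\Omega_1.\tag{2.11}$$

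Now (2.4) follows from (2.10), (2.11) and the triangle inequality. ∎

*Proof of Theorem 2.1.* Suppose that $O$ is not covered. By Lemma 2, Lemma 3 applies to all $u_1$ near $0$, so

$$|I(u_1)-\vartheta(1)|\le\|\vartheta-\vartheta(1)\|_\delta+C\Omega_1^{1/2}.$$

As $u_1\to0$, the first term on the right tends to $0$ by right-continuity, and the second by Lemma 1. Hence $I\to\vartheta(1)$. ∎

## 3. The second instability theorem

Lemma 3 also supplies a rate. Let $\gamma$ be unbounded. The function $u\mapsto|u|\Omega_0(u)$ is continuous and decreases strictly from $\Omega_0(-1)\ge1$ to $0$. For $\delta\in(0,1]$ let $u_\delta$ be the point where it equals $\delta$, and put

$$\omega(\delta)=\Omega_0(u_\delta)=\frac\delta{|u_\delta|}.\tag{3.1}$$

Then $\omega$ is positive, continuous and nondecreasing, and $\omega(\delta)\to0$ as $\delta\to0$ by Lemma 1. If $O$ is not covered, Lemmas 2 and 3 give $\|\vartheta-I(u_\delta)\|_\delta\lesssim\omega(\delta)^{1/2}$ for all small $\delta$. This proves:

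**Theorem 3.1.** *If $\gamma$ is unbounded and*

$$\limsup_{\delta\to0+}\frac{\|\vartheta-I(u_\delta)\|_\delta}{\omega(\delta)^{1/2}}=\infty,$$

*then $O$ is covered.*

*Remark.* The following comparison with [4] is not needed for Theorem 4.1. The rate used there is $g(s)=e^{-\gamma(u)/4}$, where $s=|u|e^{-5\gamma(u)}$ and $s$ stands for $\log r$. For small $s$ and $\delta=e^s-1\le 2s$ we have

$$\omega(\delta)^{1/2}\le2g(s).\tag{3.2}$$

Indeed, if $|u_\delta|\le|u|/2$, then $\omega(\delta)\le\sqrt2\,e^{-\gamma(u)/2}$ by (2.3). Otherwise $\omega(\delta)\le4s/|u|=4e^{-5\gamma(u)}$ by (3.1).

Theorem 3.1 of [4] is phrased with $r\vartheta-\vartheta(1)$ in place of $\vartheta-I(u_\delta)$. Its proof begins with a reduction to the case $|I-\vartheta(1)|\le be^{-\gamma/4}$; see (3.1b) and (3.4) there. In that case (2.3) gives $|I(u_\delta)-\vartheta(1)|\le b\,\omega(\delta)^{1/2}$, while $\|(r-1)\vartheta\|_\delta\lesssim\delta\le\omega(\delta)$, so the statement in [4] follows from ours and (3.2). We neither use nor reprove the reduction, because comparing with $I(u_\delta)$, as in [5], makes it unnecessary.

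## 4. The exceptional set

As in [4], let $\mathcal E\subset BV\cap L^1$ be the set of data for which a singularity forms, $\gamma$ is unbounded, and $O$ is not covered. We first check that an exterior perturbation does not move the singularity.

**Lemma 4.** *Let $\vartheta\in\mathcal E$, and let $\tilde\vartheta\in BV\cap L^1$ agree with $\vartheta$ on $(0,a)$. Then $\tilde\vartheta$ has the same $a$, $\gamma$, $I$, $\Omega_0$ and $\omega$ as $\vartheta$.*

*Proof.* The two developments agree for $v<0$, so $\tilde a\ge a$. By continuity, $r$, $r_v$, $\mu$ and $\phi$ also agree on $v=0$. On that curve $r_v=e^{-\gamma}\to0$, so it cannot end at a regular point of $\Gamma$. Hence $\tilde a=a$. The remaining quantities are determined by $r$, $r_v$, $\mu$ and $\phi$ on $v=0$. ∎

Fix $\vartheta\in\mathcal E$ and use units in which $a=1$. Suppose that $f\in BV\cap L^1$ vanishes on $(0,1)$ and satisfies

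$$\limsup_{\delta\to0+}\frac{\|f\|_\delta}{\omega(\delta)^{1/2}}=\infty.\tag{4.1}$$

By Theorem 3.1, the ratio $\|\vartheta-I(u_\delta)\|_\delta/\omega(\delta)^{1/2}$ is bounded as $\delta\to0$. By Lemma 4 and the triangle inequality, the corresponding ratio for $\vartheta+f$ is unbounded. A second application of Theorem 3.1 shows that $\vartheta+f$ develops a covered singularity. In particular $\vartheta+f\notin\mathcal E$.

Such functions are easy to find. For $0\le\beta<1/2$ let $f_\beta$ be the right-continuous function which vanishes outside $[1,3/2]$ and is given by

$$f_\beta(r)=(3-2r)\,\omega(2r-2)^\beta\qquad(1<r<3/2).\tag{4.2}$$

On this interval it is a product of bounded monotone functions, so $f_\beta\in BV\cap L^1$.

Let $f$ be a nontrivial finite linear combination of these functions, and let $\beta$ be the least exponent occurring in it. Since $\omega(0+)=0$, there is a $c>0$ such that $|f(r)|\ge c\,\omega(2r-2)^\beta$ for $r>1$ close to $1$. Integrating over $[1+\delta/2,1+\delta]$ gives

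$$\|f\|_\delta\ge\frac c{\sqrt2}\,\omega(\delta)^\beta$$

for small $\delta$, and (4.1) follows. Thus the $f_\beta$ are linearly independent, and their span $V_\vartheta$ satisfies

$$(\vartheta+V_\vartheta)\cap\mathcal E=\{\vartheta\}.\tag{4.3}$$

In the original units the generators are $f_\beta(r/a)$, so $V_\vartheta$ depends on $\vartheta$ only through $a$ and $\omega$.

Finally, suppose that $\vartheta+f=\vartheta'+f'$ with $\vartheta,\vartheta'\in\mathcal E$, $f\in V_\vartheta$ and $f'\in V_{\vartheta'}$. By Lemma 4 this common function has the same $a$ and $\omega$ as $\vartheta$, and also the same as $\vartheta'$. Hence $V_\vartheta=V_{\vartheta'}$, so $\vartheta'\in\vartheta+V_\vartheta$, and (4.3) forces $\vartheta'=\vartheta$. We have arrived at the main theorem.

**Theorem 4.1.** *To each $\vartheta\in\mathcal E$ there corresponds an infinite-dimensional linear subspace $V_\vartheta$ of $BV\cap L^1$ with the following properties.*

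1. *For every nonzero $f\in V_\vartheta$, the data $\vartheta+f$ develop a covered singularity, and so do not belong to $\mathcal E$.*
2. *If $\vartheta,\vartheta'\in\mathcal E$ are distinct, then $\vartheta+V_\vartheta$ and $\vartheta'+V_{\vartheta'}$ are disjoint.*

*In particular, the planes $\Pi_\vartheta=\vartheta+\operatorname{span}\{f_0,f_{1/4}\}$, $\vartheta\in\mathcal E$, are pairwise disjoint, and $\Pi_\vartheta$ meets $\mathcal E$ only at $\vartheta$.*

The last assertion is Theorem 4.1 of [4]. By (3.2), every nontrivial combination of the two perturbations used there satisfies (4.1), so the argument also applies to the particular planes chosen in [4].
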